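\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\tnorm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\jv}{\langle v\rangle}

\begin{document}

\title[A short proof of Gevrey regularity for the Landau equation]
{A short proof of Gevrey regularity for the spatially homogeneous
Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chen, Li and Xu
on Gevrey smoothing for the spatially homogeneous Landau equation with
hard potentials or Maxwellian molecules. One energy estimate reduces the
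theorem, including its analytic endpoint, to the recursion for the
Catalan numbers.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the regularity at positive times of a velocity
distribution $f(t,v)\geq0$, $v\in\Real^3$, governed by the spatially
homogeneous Landau equation
\begin{equation}\label{Landau}
\left\{
\begin{array}{l}
 \p_t f=\nabla\cdot\big(\bar a\,\nabla f-\bar b f\big),\\
 f(0,v)=f_0(v).
\end{array}
\right.
\end{equation}
Gradients and convolutions are taken in $v$. The coefficients are the
symmetric matrix $\bar a=a*f$ and the vector $\bar b=b*f$, where
\[
 a_{ij}(v)=\abs v^\gamma\big(\abs v^2\delta_{ij}-v_iv_j\big),\qquad
 b_j(v)=\sum_i\p_{v_i}a_{ij}(v)=-2\abs v^\gamma v_j .
\]
Throughout, $0\leq\gamma\leq1$, which covers Maxwellian molecules
($\gamma=0$) and hard potentials ($\gamma>0$). With
$c=\nabla\cdot b=-2(\gamma+3)\abs v^\gamma$ and $\bar c=c*f$, an
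equivalent form of the equation is $\p_tf=\bar a:\nabla^2f-\bar cf$.

Smooth solutions were constructed by Desvillettes and Villani \cite{DV}
for $\gamma>0$ and by Villani \cite{V} for $\gamma=0$. Chen, Li and Xu
proved that smooth solutions belong to every Gevrey class of index
$\sigma>1$ \cite{CLX1}, and then, by refining their argument, that they
are analytic \cite{CLX2}. Fournier and Heydecker \cite{FH} used the latter
theorem to obtain analyticity of all non-degenerate weak solutions for
hard potentials. Ultra-analytic smoothing is known for $\gamma=0$
\cite{MX}, and analytic smoothing near equilibrium has been studied, for
example, in \cite{CaoLX,LX}. For hard potentials and large data, the only
proofs we know are those of \cite{CLX1,CLX2}. Our purpose is to give a
simpler one.

We fix some notation. Let $\jv=(1+\abs v^2)^{1/2}$ and
\[
 \norm g_{L^p_s}^p=\int_{\Real^3}\abs g^p\jv^s\,dv,\qquad
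 \norm g_{H^m_s}^2=\sum_{\abs\alpha\leq m}\norm{\p^\alpha g}_{L^2_s}^2 .
\]
Write $M_0$ and $E_0$ for the mass and energy of $f_0$. We suppose
$M_0>0$, since otherwise $f=0$. As in \cite{CLX1}, solutions are
understood to obey the conservation laws, of which we need only
\begin{equation}\label{cons}
 \int_{\Real^3}f(t,v)\,dv=M_0,\qquad
 \frac12\int_{\Real^3}f(t,v)\abs v^2\,dv\leq E_0 .
\end{equation}
It is enough that \eqref{Landau} hold in the sense of distributions, with
$f$ weakly continuous in $t$ and $\bar a$ locally integrable for $t>0$.
These requirements are contained in the usual definition of a weak
solution; see \cite[Definition 1]{FH}.

For $\sigma\geq1$, the Gevrey class $G^\sigma(\Real^3)$ consists of the
smooth functions $g$ such that, for some constant $C$,
\[
 \norm{\p^\alpha g}_{L^2}\leq C^{\abs\alpha+1}(\abs\alpha!)^\sigma
 \qquad\text{for all }\alpha\in\mathbb N^3 .
\]
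For $\sigma>1$ the following statement is Theorem 1.1 of \cite{CLX1}. The
endpoint $\sigma=1$, which our proof gives at no extra cost, is due to
\cite{CLX2}, where \eqref{smooth} is assumed uniformly in $t_1$.

\begin{thm}\label{main}
Suppose that $f_0$ has finite mass, energy and entropy, and that $f$ is a
solution of \eqref{Landau} with
\begin{equation}\label{smooth}
 \sup_{t_0\leq t\leq t_1}\norm{f(t)}_{H^m_\gamma}<\infty
 \qquad\text{whenever }0<t_0<t_1<\infty\text{ and }m\geq0 .
\end{equation}
Then $f(t)\in G^\sigma(\Real^3)$ for every $t>0$ and every $\sigma\geq1$.
\end{thm}

\begin{rem}
The entropy plays no role below. The proof works in every dimension
$d\geq2$: in Lemma \ref{ell} the tube has volume at most
$C_d\,r\delta^{d-1}$, and in Lemma \ref{conv} one puts any fixed number
$q>\gamma+d/2$ of derivatives on the kernel instead of three.
\end{rem}

Two observations shorten the argument. First, in the convolutions that
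define the coefficients, all but a fixed number of derivatives can be put
on $f$. This removes the Gevrey cut-off of \cite{CLX1}, the
order-dependent cut-offs of \cite{CLX2}, and the bounds on high
derivatives of $a$ used in both. Second, for a single coordinate
derivative $\p$, the energy norms of $t^n\p^nf/n!$ satisfy the Catalan
recursion as an inequality. This removes the sums over multi-indices, the
factorial estimates and the shrinking time intervals of those papers.

The other ingredients are borrowed. The energy method, the splitting of
the kernel into a near and a far part, and the two cancellations
\eqref{cancel} come from \cite{CLX1}. The ellipticity bound is a version
of \cite[Proposition 4]{DV}, which we reprove. Time-weighted derivatives in
one direction were used for the Landau equation in \cite{CaoLX}. Ours are
the Taylor coefficients in $\lambda$ of $f(t,v+\lambda te_j)$, the family
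used in the parameter trick of Angenent \cite{A}; see also \cite{EPS}.
For elliptic equations, weighted derivatives were combined with Cauchy's
method of majorants by Blatt \cite{B}, following Kato \cite{K}.

In Section \ref{section2} we deduce Theorem \ref{main} from the
recursion, stated as Lemma \ref{crucial}. That lemma is proved in Section
\ref{section3}.

\section{Proof of the main result}\label{section2}

We start with the only combinatorial fact needed.

\begin{lem}\label{catalan}
Let $L>0$. If nonnegative numbers $x_n$ satisfy
$x_n\leq L\sum_{k=1}^nx_{k-1}x_{n-k}$ for all $n\geq1$, then
$x_n\leq x_0(4Lx_0)^n$.
\end{lem}

\begin{proof}
The Catalan numbers $\kappa_n=\frac1{n+1}\binom{2n}n\leq4^n$ satisfy
$\kappa_0=1$ and $\kappa_n=\sum_{k=1}^n\kappa_{k-1}\kappa_{n-k}$. By
induction, $x_n\leq\kappa_nL^nx_0^{n+1}$.
\end{proof}

Let $f$ be as in Theorem \ref{main}. Fix $T_0>0$ and move the origin of
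time to $T_0$, so that every $H^m_\gamma$ norm of $f$ is bounded for
$0\leq t\leq1$. Put
\[
 \Lambda=\sup_{0\leq t\leq1}\norm{f(t)}_{H^1_\gamma},\qquad
 \tnorm u=\sup_{0\leq t\leq1}\norm{u(t)}_{L^2}
 +\Big(\int_0^1\norm{u(t)}_{H^1_\gamma}^2\,dt\Big)^{1/2}.
\]
Let $\p$ be any one of $\p_{v_1},\p_{v_2},\p_{v_3}$, and define
\[
 u_n=\frac{t^n}{n!}\,\p^nf,\qquad
 X_n=1+\max_{0\leq m\leq n}\tnorm{u_m}.
\]
Each $X_n$ is finite by \eqref{smooth}, and $X_0\leq1+2\Lambda$.

\begin{lem}\label{crucial}
There is $L\geq1$, depending only on $\gamma,M_0,E_0$ and $\Lambda$, such
that
\[
 X_n\leq L\sum_{k=1}^nX_{k-1}X_{n-k}\qquad\text{for all }n\geq1 .
\]
\end{lem}

Granting this lemma, we obtain a quantitative form of the theorem.

\begin{prop}\label{prp}
Let $D=4L(1+2\Lambda)$. With time counted from $T_0$, we have
\[
 \norm{\p^\alpha f(t)}_{L^2}\leq
 \frac{D^{\abs\alpha+1}}{t^{\abs\alpha}}\,\abs\alpha!
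 \qquad\text{for all }\alpha\in\mathbb N^3\text{ and }0<t\leq1 .
\]
\end{prop}

\begin{proof}
Let $n=\abs\alpha$. Lemmas \ref{catalan} and \ref{crucial} give
$X_n\leq(1+2\Lambda)D^n$ for each of the three choices of $\p$. Since
$\abs{\xi^\alpha}\leq\max_j\abs{\xi_j}^n$, Plancherel's theorem yields
\[
 \norm{\p^\alpha f(t)}_{L^2}\leq\sum_{j=1}^3\norm{\p_{v_j}^nf(t)}_{L^2}
 \leq3(1+2\Lambda)D^n\,\frac{n!}{t^n}\leq D^{n+1}\frac{n!}{t^n}.\qedhere
\]
\end{proof}

Every positive time can be written as $T_0+t$ with $T_0>0$ and
$0<t\leq1$, and $G^1\subset G^\sigma$ for $\sigma\geq1$. Theorem
\ref{main} follows.

\section{Proof of Lemma \ref{crucial}}\label{section3}

In this section $0\leq t\leq1$. The letters $C$ and $K$ denote positive
constants depending only on $\gamma,M_0,E_0$ and $\Lambda$; in particular
they do not depend on the order of differentiation. We fix one function
$\psi\in C_0^\infty(\Real^3)$ with $0\leq\psi\leq1$ and $\psi=1$ on the
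unit ball. We need a lower bound and an upper bound for the coefficients.

\begin{lem}\label{ell}
For all $v,\xi\in\Real^3$ we have
$\bar a(t,v)\xi\cdot\xi\geq K\jv^\gamma\abs\xi^2$.
\end{lem}

\begin{proof}
Let $\abs\xi=1$ and let $\ell$ be the line $v+\Real\xi$. Then
\[
 \bar a(t,v)\xi\cdot\xi
 =\int_{\Real^3}\abs{v-w}^\gamma\operatorname{dist}(w,\ell)^2f(t,w)\,dw .
\]
By \eqref{cons}, the ball $\abs w\leq r=2(E_0/M_0)^{1/2}$ carries mass at
least $M_0/2$. Its intersection with the tube
$\operatorname{dist}(w,\ell)\leq\delta$ has volume at most
$2\pi r\delta^2$, and so, by Cauchy--Schwarz, mass at most
$\Lambda(2\pi r)^{1/2}\delta$. Choose $\delta$ to make this number equal
to $M_0/4$. The rest of the ball carries mass at least $M_0/4$. There
$\abs{v-w}\geq\operatorname{dist}(w,\ell)\geq\delta$, and hence
$\jv\leq1+r+\abs{v-w}\leq C\abs{v-w}$. Integrating over that set proves
the lemma.
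\end{proof}

\begin{lem}\label{conv}
Let $h\in C^\infty(\Real^3\setminus\{0\})$ be positively homogeneous of
degree $\gamma$. Then, with $C$ depending also on $h$,
\[
 \frac{t^k}{k!}\,\abs{\p^m(h*f)}\leq CX_m\jv^\gamma
 \qquad\text{for all }k\geq m\geq0 .
\]
\end{lem}

\begin{proof}
Write $h=h_0+h_1$ with $h_0=\psi h$. Since $h_0\in L^2$,
\[
 \abs{\p^m(h_0*f)}=\abs{h_0*\p^mf}\leq C\norm{\p^mf}_{L^2}.
\]
The function $h_1$ is smooth, and $\abs{\p^mh_1}\leq C\jv^{\gamma-m}$ for
$m\leq3$. For these $m$, \eqref{cons} gives
$\abs{\p^m(h_1*f)}\leq C\jv^\gamma\norm f_{L^1_\gamma}\leq C\jv^\gamma$.
Moreover $\abs{\p^3h_1}\leq C\jv^{-2}\in L^2(\Real^3)$, so for $m>3$
\[
 \abs{\p^m(h_1*f)}=\abs{\p^3h_1*\p^{m-3}f}\leq C\norm{\p^{m-3}f}_{L^2}.
\]
To conclude, note that $t^k/k!\leq t^l/l!\leq1$ for $l\leq m$, so that
$\frac{t^k}{k!}\norm{\p^lf}_{L^2}\leq\norm{u_l}_{L^2}\leq X_m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{crucial}]
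Fix $n\geq1$ and put $S_n=\sum_{k=1}^nX_{k-1}X_{n-k}$. Since
$S_n\geq X_{n-1}\geq1$, it suffices to show that $\tnorm{u_n}\leq CS_n$.

\smallskip
{\bf Step 1. The equation for $u_n$.}
Let $A_k=\frac{t^k}{k!}\p^k\bar a$ and $B_k=\frac{t^k}{k!}\p^k\bar b$. The
entries of $\p^2\bar a$, $\p\bar b$ and $\bar c$ have the form $h*f$ with
$h$ as in Lemma \ref{conv}. Therefore
\begin{equation}\label{coef}
 \abs{A_{m+2}}+\abs{B_{m+1}}\leq CX_m\jv^\gamma\quad(m\geq0),\qquad
 \abs{A_2}+\abs{\bar c}\leq C\jv^\gamma .
\end{equation}
Apply $\frac{t^n}{n!}\p^n$ to \eqref{Landau}. The factorials absorb the
binomial coefficients in Leibniz's rule, and we get
\begin{equation}\label{eqn}
 \p_tu_n=\p u_{n-1}
 +\nabla\cdot\big(\bar a\nabla u_n-\bar bu_n+A_1\nabla u_{n-1}+F\big),
 \qquad u_n|_{t=0}=0,
\end{equation}
where
\[
 F=\sum_{k=2}^nA_k\nabla u_{n-k}-\sum_{k=1}^nB_ku_{n-k}.
\]
By \eqref{coef},
$\abs F\leq C\jv^\gamma\sum_{k=1}^nX_{k-1}
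(\abs{u_{n-k}}+\abs{\nabla u_{n-k}})$, and the triangle inequality gives
\begin{equation}\label{F}
 \Big(\int_0^1\norm F_{L^2_{-\gamma}}^2\,dt\Big)^{1/2}\leq CS_n .
\end{equation}

\smallskip
{\bf Step 2. The energy identity.}
The coefficients $\bar b$ and $A_1$ are not covered by \eqref{coef}.
However, $u_n=\frac tn\p u_{n-1}$, $A_2=\frac t2\p A_1$ and $A_1$ is
symmetric, so
\begin{equation}\label{cancel}
\begin{aligned}
 \bar bu_n\cdot\nabla u_n
 &=\tfrac12\nabla\cdot(\bar bu_n^2)-\tfrac12\bar cu_n^2,\\
 A_1\nabla u_{n-1}\cdot\nabla u_n
 &=\tfrac t{2n}\,\p(A_1\nabla u_{n-1}\cdot\nabla u_{n-1})
   -\tfrac1nA_2\nabla u_{n-1}\cdot\nabla u_{n-1}.
\end{aligned}
\end{equation}
Let $\psi_R(v)=\psi(v/R)$, $R\geq1$. The right side of \eqref{eqn} lies
in $L^1(0,1;L^2_{\rm loc})$, so we may test the equation with
$\psi_Ru_n$. Integrating by parts and using \eqref{cancel}, we find
\begin{equation}\label{energy}
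 \frac12\frac d{dt}\int\psi_Ru_n^2\,dv
 +\int\psi_R\,\bar a\nabla u_n\cdot\nabla u_n\,dv
 =\int\psi_R(P-F\cdot\nabla u_n)\,dv+\int e_R\,dv,
\end{equation}
where
\begin{align*}
 P&=u_n\p u_{n-1}-\tfrac12\bar cu_n^2
    +\tfrac1nA_2\nabla u_{n-1}\cdot\nabla u_{n-1},\\
 e_R&=u_n^2\big(\tfrac12\bar a:\nabla^2\psi_R+\bar b\cdot\nabla\psi_R\big)
    -u_n(A_1\nabla u_{n-1}+F)\cdot\nabla\psi_R\\
 &\qquad+\tfrac t{2n}(A_1\nabla u_{n-1}\cdot\nabla u_{n-1})\,\p\psi_R .
\end{align*}

The term $e_R$ disappears as $R\to\infty$. Indeed, \eqref{cons} and
$\gamma+1\leq2$ give $\abs{\nabla\bar a}\leq C\jv^{\gamma+1}$. Hence
\[
 \abs{\bar b}+\abs{A_1}\leq C\jv^{\gamma+1},\qquad
 \abs{\bar a(t,v)-\bar a(t,0)}\leq C\jv^{\gamma+2},
\]
and $\bar a(\cdot,0)\in L^1(0,1)$ because $\bar a$ is locally integrable.
Since $\abs{\nabla^l\psi_R}\leq C\jv^{-l}$ for $l=1,2$, the function
$\abs{e_R}$ is bounded, uniformly in $R$, by a multiple of
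$(1+\abs{\bar a(t,0)})\jv^\gamma\sum_{\abs\alpha\leq n}\abs{\p^\alpha f}^2$,
which is integrable by \eqref{smooth}. As $e_R=0$ for $\abs v<R$, it
follows that $e_R\to0$ in $L^1((0,1)\times\Real^3)$.

\smallskip
{\bf Step 3. Conclusion.}
From $\abs{u_n}\leq\abs{\nabla u_{n-1}}$ and \eqref{coef} we get
$\abs P\leq C\jv^\gamma\abs{\nabla u_{n-1}}^2$. Also, with $K$ from Lemma
\ref{ell},
\[
 \abs{F\cdot\nabla u_n}\leq\frac K2\jv^\gamma\abs{\nabla u_n}^2
 +\frac1{2K}\jv^{-\gamma}\abs F^2 .
\]
Insert these bounds and Lemma \ref{ell} in \eqref{energy}, integrate from
$0$ to $t$, and let $R\to\infty$. In view of \eqref{F},
\[
 \norm{u_n(t)}_{L^2}^2+K\int_0^t\norm{\nabla u_n}_{L^2_\gamma}^2\,ds
 \leq C\int_0^1\Big(\norm{\nabla u_{n-1}}_{L^2_\gamma}^2
 +\norm F_{L^2_{-\gamma}}^2\Big)\,ds\leq CS_n^2 .
\]
Finally, $\abs{u_n}\leq\abs{\nabla u_{n-1}}$ gives
$\int_0^1\norm{u_n}_{L^2_\gamma}^2\,dt\leq X_{n-1}^2\leq S_n^2$. Thus
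$\tnorm{u_n}\leq CS_n$, as required.
\end{proof}

\end{document}
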